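\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ddbk}{\sqrt{-1}\partial_k\overline{\partial}_k}
\newcommand{\gr}[1]{\sqrt{-1}\partial #1\wedge\overline{\partial} #1}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf A short proof of the convergence of Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ruan and Zhang on the Gromov-Hausdorff convergence of Ricci-flat K\"ahler metrics on a crepant resolution. It uses no uniform estimate for Monge-Amp\`ere equations and no theory of Ricci limit spaces. The method also proves their convergence theorems for smoothings, without their technical conditions.
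\end{abstract}

\tableofcontents

\section{Introduction}

By a Calabi-Yau $n$-manifold we mean a projective manifold of complex dimension $n$ that carries a nowhere vanishing holomorphic $n$-form. Each of its K\"ahler classes contains exactly one Ricci-flat K\"ahler form (\cite{Y1}). Ruan and Zhang \cite{RZ} studied these metrics as the manifold approaches a singular variety in either of two ways:
\begin{itemize}
\item[(i)] the manifold resolves the variety, and the K\"ahler class tends to a class pulled back from it;
\item[(ii)] the manifold moves in a family whose central fibre is the variety.
\end{itemize}
Our purpose is to simplify the proofs of convergence in both cases.

We follow the terminology of \cite{RZ}. Thus a {\em Calabi-Yau $n$-variety} $N$ is projective, normal and Gorenstein, has canonical singularities, and satisfies $\mathcal K_N\simeq\mathcal O_N$ and $H^2(N,\mathcal O_N)=0$. We write $S$ for its singular set and put $X=N\setminus S$. By \cite{EGZ}, the class of any smooth K\"ahler form on $N$ contains a unique singular Ricci-flat K\"ahler form $\omega$. The associated metric $g$ is smooth on $X$. Let $d_g$ be its Riemannian distance, and let $\overline X$ be the metric completion of $(X,d_g)$.

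\begin{theorem}\label{A}
Let $\pi:M\to N$ be a crepant resolution of a Calabi-Yau $n$-variety, let $\alpha$ be the class of a smooth K\"ahler form on $N$, and let $g$ be the singular Ricci-flat K\"ahler metric in $\alpha$. Let $g_k$ be Ricci-flat K\"ahler metrics on $M$ whose K\"ahler forms satisfy $[\omega_k]\to\pi^*\alpha$ in $H^{1,1}(M,\mathbb R)$. Then $\overline X$ is compact, and
\[
\lim_{k\to\infty}d_{GH}((M,g_k),\overline X)=0 .
\]
In particular, if $d_g$ extends to a path metric $d_N$ on $N$, then $(M,g_k)$ converges to $(N,d_N)$ in the Gromov-Hausdorff sense.
\end{theorem}

As in \cite{RZ}, an extension is understood to contain $X$ as a dense subset. The last assertion is Theorem 1.1 of \cite{RZ}, where it is also assumed that $X$ is geodesically convex in $(N,d_N)$ and that $\dim_{\mathcal H}S\le 2n-4$. We need neither assumption.

Next, let $\pi:\cM\to\Delta$ be a {\em smoothing} of $N$ over the unit disc. This means that $\cM\subset\CP^l\times\Delta$ is an irreducible closed subvariety, $\pi$ is the projection, and the scheme-theoretic fibres $M_t$ are smooth for $t\ne0$, while $M_0=N$.

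\begin{theorem}\label{B}
Let $\pi:\cM\to\Delta$ be a smoothing of a Calabi-Yau $n$-variety $N$, with $\mathcal K_{\cM}$ trivial, and let $\theta$ be a smooth K\"ahler form on $\cM$. For $t\neq0$, let $g_t$ be the Ricci-flat K\"ahler metric on $M_t$ with K\"ahler form $\omega_t\in[\theta|_{M_t}]$. Let $g$ be the singular Ricci-flat K\"ahler metric on $N$ with K\"ahler form $\omega\in[\theta|_N]$. The following hold as $t\to0$.
\begin{itemize}
\item[(i)] $\overline X$ is compact and $d_{GH}((M_t,g_t),\overline X)\to0$. In particular, the diameters of $(M_t,g_t)$ stay bounded.
\item[(ii)] Let $F:X\times\Delta\to\cM$ be any smooth embedding such that $F_t=F(\cdot,t)$ maps into $M_t$ and $F_0={\rm Id}$. Then $F_t^*g_t\to g$ and $F_t^*\omega_t\to\omega$ in $C^\infty$ on compact subsets of $X$.
\end{itemize}
\end{theorem}

This contains Conjecture 1.1 of \cite{RZ}, and with it Theorems 1.2--1.4 and Corollaries 1.2 and 1.3 there. The results of \cite{RZ} on orbifolds and on collapsing are applications of Theorem \ref{A}, and we do not repeat them.

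Our contribution is the proofs, not the statements. In \cite{RZ}, the proof of Theorem 1.1 starts from Tosatti's theorem \cite{To} that $g_k\to g$ smoothly on $X$, which rests on uniform estimates of all orders for a degenerating Monge-Amp\`ere equation. A limit space is then extracted by Gromov's compactness theorem. It is identified by means of the Cheeger-Colding theorems on volume convergence and on geodesics in limit spaces (\cite{CC1}). For polarized classes, Rong and Zhang \cite{RoZ1,RoZ2} proved both theorems above. They too begin with smooth convergence and then apply Cheeger-Colding theory, and for smoothings they use a volume bound of Gross based on semistable reduction (\cite[Appendix B]{RoZ1}). The criteria for Gromov-Hausdorff convergence in \cite{LS} also start from smooth convergence. More general families are treated by pluripotential theory in \cite{DGG}. In the polarized case $\overline X$ is moreover homeomorphic to $N$ (\cite{DS,So}); this deeper fact is neither used nor reproved here.

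We replace smooth convergence by $L^1$-convergence, which is much easier to obtain. The determinant of $\omega$ with respect to $\omega_k$ tends to $1$, because both metrics are Ricci-flat. The mean of the trace is at most $n+o(1)$, because it is bounded by an intersection number. So the arithmetic-geometric mean inequality is almost an equality, and $g_k\to g$ in measure. Averaging over paths shows that the distance functions converge in measure, and volume comparison turns this into Gromov-Hausdorff convergence. The complete proof of Theorem \ref{A} consists of Lemmas \ref{ric} and \ref{cut}, Proposition \ref{L1} and \S4. Beyond the existence of $g$, which the statement presupposes, the only geometric theorem it quotes is the Bishop-Gromov comparison.

Several of these ideas come from earlier work. The closest is that of Guo, Song and Sturm \cite{GSS}, who combine the trace-determinant argument with the segment inequality of \cite{CC} to compare the distances of two metrics in a fixed K\"ahler class on a fixed manifold. (A pointwise trace-determinant argument appears in \cite{TWY}.) They conclude by using uniform H\"older estimates, and they point out that the validity of these estimates for big and semi-positive classes has been an open problem. Our Theorem \ref{GH} requires no such estimate, which is why it applies when the class or the complex structure degenerates. Averaging over coordinate segments is taken from \cite[Lemma 1.3]{DPS}. Keeping most geodesics away from a small set by a measure estimate goes back to Gromov and to \cite[II, \S3]{CC1}, and cut-off functions of small energy serve related purposes in \cite{So}. For Theorem \ref{B} we replace Gross's bound by one application of H\"ormander's estimate to cut-off sections, a technique familiar from \cite{DS}; see also \cite{WZ}.

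In \S2 we fix notation and collect standard facts. The two integral estimates are proved in \S3. Theorem \ref{A} is proved in \S4, and Theorem \ref{B} in \S5.

\section{Preliminaries}

\subsection{Non-negative Ricci curvature}

Let $(M,g)$ be a closed connected Riemannian $m$-manifold with $\Ric\ge0$. The Bishop-Gromov comparison says that the Jacobian of $\exp_x$ is at most $1$ inside the cut locus, and that $r^{-m}\Vol B(x,r)$ is non-increasing in $r$. For almost every pair $(x,y)$ there is a unique minimal geodesic $\gamma_{xy}$ from $x$ to $y$.

Part (i) of the next lemma is the volume growth estimate of Calabi and Yau (cf.\ \cite{SY}). Part (ii) is a global form of the segment inequality \cite{CC}, which we prove with the geodesic flow in the manner of \cite{Co}.

\begin{lm}\label{ric}
\begin{itemize}
\item[(i)] For every $p\in M$, $\ \diam M\le 4m\Vol M/\Vol B(p,1)$.
\item[(ii)] If $\diam M\le D$ and $f\ge0$ is a Borel function, then
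\[
\int_{M\times M}\Big(\int_{\gamma_{xy}}f\,ds\Big)dv(x)\,dv(y)\le b_mD^{m+1}\int_Mf\,dv,
\]
where $b_m$ is the volume of the unit ball of $\mathbb R^m$.
\end{itemize}
\end{lm}

\begin{proof}
(i) If $R=d(p,q)>1$, then $B(p,1)\subset B(q,R+1)\setminus B(q,R-1)$. Hence
\[
\Vol B(p,1)\le\Big(1-\Big(\frac{R-1}{R+1}\Big)^m\Big)\Vol M\le\frac{2m}{R}\Vol M .
\]

(ii) Substitute $y=\exp_x\xi$. Since the Jacobian is at most $1$, the left side is at most
\[
D\int_0^1\int_{\{(x,\xi)\in TM:\,|\xi|\le D\}}f(\exp_xs\xi)\,d\xi\,dv(x)\,ds .
\]
The geodesic flow preserves $|\xi|$ and the Liouville measure $d\xi\,dv$. So the inner integral equals its value at $s=0$, which is $b_mD^m\int_Mf\,dv$.
\end{proof}

\subsection{Calabi-Yau varieties}

A {\em smooth K\"ahler form} on a variety is locally the restriction of a K\"ahler form under an embedding into an open set of a complex Euclidean space. Let $\theta$ be such a form on a Calabi-Yau $n$-variety $N\subset\CP^l$, let $\Omega$ generate $\mathcal K_N$, and put
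\[
\mu=(\sqrt{-1})^{n^2}\Omega\wedge\overline\Omega,\qquad V=\int_X\theta^n .
\]
The manifold $X$ is connected. All that we use about $\omega$ is contained in its definition.

\begin{theorem}[\cite{EGZ}]\label{egz}
The singular Ricci-flat K\"ahler form in $[\theta]$ is given on $X$ by $\omega=\theta+\ddb\varphi>0$, where $\varphi\in C^\infty(X)$ is bounded and $\omega^n=V\mu/\mu(X)$.
\end{theorem}

Give $\mathcal O(1)$ its Fubini-Study metric, with curvature form $\omega_{FS}$. Choose homogeneous polynomials $s_j$ of equal degree with common zero set $S$ and $\sum|s_j|^2\le1$, and put
\[
\psi=\delta\log\sum|s_j|^2\le0 .
\]
This function is smooth on $\CP^l\setminus S$ and tends to $-\infty$ at $S$. We fix $\delta>0$ so small that
\begin{equation}\label{psi}
\ddb\psi\ge-\tfrac12\omega_{FS},\qquad \ddb\psi|_X\ge-\theta,\qquad\int_Xe^{-\psi}\mu<\infty .
\end{equation}
The first two conditions can be met because $\ddb\psi\ge-\delta(\deg s_j)\omega_{FS}$, and $\omega_{FS}\le C\theta$ on $X$. The third is needed only for Theorem \ref{B}. It can be met because $\Omega$ pulls back to a holomorphic form on a resolution of $N$, and a small negative power of the modulus of a non-zero holomorphic function is locally integrable.

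Fix a smooth function $\chi$ on $\mathbb R$ with $0\le\chi''\le1$, $\chi(s)=0$ for $s\le-1$, and $\chi(s)=s$ for $s\ge1$. Then $0\le\chi'\le1$ and $\chi(s)\ge s$. For every smooth real function $\rho$,
\begin{equation}\label{chain}
\ddb\chi(\rho)=\chi'(\rho)\ddb\rho+\chi''(\rho)\gr{\rho}.
\end{equation}

\begin{lm}\label{cut}
Let $K\subset X$ be compact and $0<\epsilon<1$. There are $u,\eta\in C_c^\infty(X)$ such that
\begin{itemize}
\item[(i)] $\theta+\ddb u>0$ on $X$, and $\theta+\ddb u\ge(1-\epsilon)\omega$ on $K$;
\item[(ii)] $\eta=1$ on $K$, and $\int_X|d\eta|_g^2\,\omega^n\le2nV\epsilon$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\rho=\epsilon(\psi-\varphi)+A$, with the constant $A$ so large that $\rho>1$ and $\varphi+\rho>1$ on $K$. By (\ref{psi}), $\ddb\rho\ge-\epsilon\omega$. Since $\varphi$ is bounded, the functions $u=\chi(\varphi+\rho)$, $\eta=\chi'(\rho)$ and $\chi(\rho)$ have compact support in $X$. With $a=\chi'(\varphi+\rho)$, formula (\ref{chain}) gives
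\[
\theta+\ddb u\ge(1-a)\theta+a(1-\epsilon)\omega ,
\]
which proves (i). Since $(\chi'')^2\le\chi''$, it also gives
\[
\gr{\eta}\le\ddb\chi(\rho)+\epsilon\omega .
\]
Multiply by $2n\,\omega^{n-1}$ and integrate. Stokes' theorem yields (ii).
\end{proof}

\subsection{Smoothings}\label{smo}

This subsection is used only for Theorem \ref{B}, whose notation we adopt. Away from $S$, the space $\cM$ is smooth and $\pi$ is a submersion. So each point of $X$ has a holomorphic chart $(w_1,\dots,w_n,t)$ in $\cM$ with $t=\pi$, which we call a {\em product chart}. Since $M_0$ is reduced and connected, semicontinuity of $h^0(M_t,\mathcal O)$ shows that the fibres are connected. The integration currents $[M_t]$ vary continuously by the Poincar\'e-Lelong formula, and Stokes' theorem then gives $\int_{M_t}\theta^n=V$ for all $t$.

Dividing a generator of $\mathcal K_{\cM}$ by $dt$ gives holomorphic volume forms $\Omega_t$ on the fibres of $\cM\setminus S$. We take $\Omega=\Omega_0$ and put $\mu_t=(\sqrt{-1})^{n^2}\Omega_t\wedge\overline\Omega_t$. As $t\to0$, the pull-backs by $F_t$ of the complex structure of $M_t$, of $\theta$ and of $\mu_t$ converge in $C^\infty_{loc}(X)$ to their values at $t=0$. The map $F$ is open. Hence for each compact $L\subset\CP^l\setminus S$ there is a compact $K\subset X$ with
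\begin{equation}\label{cover}
M_t\cap L\subset F_t(K)\quad\text{for all small }t .
\end{equation}

We shall quote four classical estimates, all of which concern smooth manifolds.
\begin{itemize}
\item[(a)] {\em H\"ormander's estimate} (\cite{De}). Let $M$ be a compact complex manifold with a holomorphic volume form, and let $\mu$ be the associated measure. Let $E$ be a Hermitian holomorphic line bundle with curvature form $\Theta>0$. For each smooth section $s$ of $E$ there is a holomorphic section $\sigma$ with
$\int_M|s-\sigma|^2\mu\le\int_M|\overline\partial s|^2_\Theta\,\mu$.
\item[(b)] {\em Heat kernel comparison} (\cite{CY}). On a closed $m$-manifold with $\Ric\ge0$, the heat kernel at time $1$ is at least $(4\pi)^{-m/2}e^{-d(x,y)^2/4}$.
\item[(c)] {\em The Chern-Lu inequality} (cf.\ \cite{Y2}). If $\omega$ and $\theta$ are K\"ahler forms and $\omega$ is Ricci-flat, then $\tr_\omega\ddb\log\tr_\omega\theta\ge-B\tr_\omega\theta$. Here $B\ge0$ depends only on an upper bound for the bisectional curvature of $\theta$.
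\item[(d)] {\em Interior regularity} (Calabi, Evans-Krylov; see \cite{SW}). If a Ricci-flat K\"ahler form on the unit ball of $\mathbb C^n$ lies between $C^{-1}$ and $C$ times the Euclidean form, then its $C^r$-norm on the ball of radius $1/2$ is bounded in terms of $n$, $r$ and $C$.
\end{itemize}

\section{Integral estimates}

\subsection{An estimate for the metric tensors}

Given smooth open embeddings of $(X,g)$ into Riemannian manifolds $(M_k,g_k)$, we regard $X$ as a subset of each $M_k$, and extend compactly supported functions by zero. For $x\in X$, let $\Lambda_k(x)\ge1$ be the least number such that
\begin{equation}\label{Lambda}
\Lambda_k^{-2}g\le g_k\le\Lambda_k^2\,g\quad\text{at }x .
\end{equation}

\begin{prop}\label{L1}
Let $X,\theta,\omega,V$ be as in Theorem \ref{egz}, and let $J$ be the complex structure of $X$. Suppose that $X$ is smoothly embedded in compact K\"ahler $n$-manifolds $(M_k,J_k,\omega_k)$, which carry smooth closed $(1,1)$-forms $\theta_k\ge0$ such that
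\begin{itemize}
\item[(i)] $J_k\to J$, $\ \theta_k\to\theta$ and $\omega_k^n\to\omega^n$ in $C^\infty_{loc}(X)$;
\item[(ii)] $\int_{M_k}\theta_k\wedge\omega_k^{n-1}\to V$, and $\int_{M_k}\theta_k^{n-1}\wedge\omega_k$ is bounded.
\end{itemize}
Then $\Lambda_k\to1$ in $L^1_{loc}(X)$.
\end{prop}

\begin{proof}
Let $\partial_k,\overline\partial_k$ be the operators defined by $J_k$. The forms $\omega_k'=\theta_k+\ddbk\varphi$ on $X$ have type $(1,1)$ for $J_k$ and converge to $\omega$ locally uniformly.

Fix a compact $K\subset X$ and $0<\epsilon<1/2$, and take $u$ from Lemma \ref{cut}. The form $\beta_k=\theta_k+\ddbk u$ equals $\theta_k$ outside $\supp u$, and converges to $\theta+\ddb u>0$ locally uniformly on $X$. For large $k$ we therefore have $\beta_k\ge0$ on $M_k$ and $\beta_k\ge(1-2\epsilon)\omega_k'$ on $K$. Thus
\[
(1-2\epsilon)\int_K\omega_k'\wedge\omega_k^{n-1}\le\int_{M_k}\beta_k\wedge\omega_k^{n-1}=\int_{M_k}\theta_k\wedge\omega_k^{n-1}.
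\]
Letting $k\to\infty$ and then $\epsilon\to0$, we get
\begin{equation}\label{trace}
\limsup_{k\to\infty}\int_K\omega_k'\wedge\omega_k^{n-1}\le V .
\end{equation}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega_k'$ with respect to $\omega_k$. On $K$ they are positive for large $k$, and their product tends to $1$ uniformly by (i). Put
\[
e_k=\sum_{j=1}^n(\lambda_j-1-\log\lambda_j)\ge0 .
\]
By (\ref{trace}),
\[
\limsup_{k\to\infty}\int_Ke_k\,\omega_k^n\le n\Big(V-\int_K\omega^n\Big).
\]
As $K$ exhausts $X$, the left side is non-decreasing and the right side tends to $0$. So the left side vanishes for every $K$. The function $\lambda-1-\log\lambda$ has a positive lower bound outside any neighborhood of $1$. Hence all the $\lambda_j$, and therefore $\Lambda_k$, tend to $1$ in measure on $K$.

Finally, $\Lambda_k^2\le C_K(\tr_{\omega_k}\theta_k+\tr_{\theta_k}\omega_k)$ on $K$ for large $k$. By (i) and (ii), $\Lambda_k$ is bounded in $L^2(K)$, so its convergence in measure implies convergence in $L^1(K)$.
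\end{proof}

\subsection{An estimate for volumes along a smoothing}

To apply Proposition \ref{L1} to a smoothing, we must show that no volume is lost at $S$. The notation is that of \S\ref{smo}.

\begin{prop}\label{vol}
$\displaystyle\lim_{t\to0}\mu_t(M_t)=\mu(X)$.
\end{prop}

The proof uses the following consequence of the maximum principle.

\begin{lm}\label{max}
There are a compact set $L\subset\CP^l\setminus S$ and a constant $C_0$ such that, for all small $t\neq0$ and all $\tau\in H^0(M_t,\mathcal O(1))$,
\[
\sup_{M_t}|\tau|^2\le C_0\int_{M_t\cap L}|\tau|^2\mu_t .
\]
\end{lm}

\begin{proof}
Let $p\in S$, and work in an affine chart of $\CP^l$ with origin $p$, over which we trivialize $\mathcal O(1)$. Since $\dim S\le n-1$, there is a linear subspace $P$ of codimension $n-1$ such that $p$ is isolated in $P\cap S$. Choose a small ball $B\subset P$ about $p$ with $\partial B\cap S=\emptyset$. Then choose a compact neighborhood $W$ of $p$ in the chart with $(W+\partial B)\cap S=\emptyset$. For $q\in M_t\cap W$, the analytic set $M_t\cap(q+P)$ has positive dimension at each of its points. The maximum principle on this set gives
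\[
|\tau(q)|\le C\sup_{M_t\cap(W+\partial B)}|\tau| ,
\]
where $C$ depends only on the Fubini-Study norm of the trivialization on $W+\overline B$.

The interiors of finitely many such $W$ cover $S$. So there is a compact $L_0\subset\CP^l\setminus S$ with $\sup_{M_t}|\tau|\le C\sup_{M_t\cap L_0}|\tau|$ for all $t\ne0$ and all $\tau$. Now cover $M_0\cap L_0$ by finitely many small product charts, and apply the sub-mean value inequality on their slices $t={\rm const}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vol}]
Since $F_t^*\mu_t\to\mu$, Fatou's lemma gives $\liminf\mu_t(M_t)\ge\mu(X)$. For the opposite inequality, let $0<\epsilon<1/(4C_0)$. For $A\ge1$ the functions
\[
\eta=\chi'(\psi+A),\qquad h=\chi(\psi+A)-A
\]
are smooth on $\CP^l$, and $\psi\le h\le0$. By the last condition in (\ref{psi}), we can fix $A$ so large that $\eta=1$ on $L$ and
\begin{equation}\label{small}
\int_X\chi''(\psi+A)\,e^{-\psi}\mu<\epsilon .
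\end{equation}
Multiply the metric of $\mathcal O(1)$ by $e^{-h}$. By (\ref{psi}) and (\ref{chain}), the new curvature form satisfies
\[
\Theta=\omega_{FS}+\ddb h\ge\tfrac12\omega_{FS}+\chi''(\psi+A)\gr{\psi}.
\]
Consequently $|\overline\partial\eta|_\Theta^2\le\chi''(\psi+A)$ on $M_t$.

Let $z=(z_0,\dots,z_l)$ be the homogeneous coordinates, viewed as sections of $\mathcal O(1)$, so that $|z|=1$ in the Fubini-Study norm. Applying \S\ref{smo}(a) to each $\eta z_j$ gives a tuple $\sigma_t$ of holomorphic sections on $M_t$ with
\[
\int_{M_t}|\eta z-\sigma_t|^2\mu_t\le\int_{M_t}|\eta z-\sigma_t|^2e^{-h}\mu_t\le\int_{M_t}\chi''(\psi+A)\,e^{-\psi}\mu_t .
\]
The last integrand is continuous with compact support in $\CP^l\setminus S$. By (\ref{cover}) and (\ref{small}), its integral is less than $\epsilon$ for small $t$.

Since $\eta=1$ on $L$, Lemma \ref{max} applied to the components of $z-\sigma_t$ gives $|z-\sigma_t|^2\le C_0\epsilon<1/4$ on all of $M_t$. Hence $|\sigma_t|\ge1/2$ everywhere, and
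\[
\mu_t(M_t\cap\{\eta=0\})\le4\int_{M_t}|\eta z-\sigma_t|^2\mu_t<4\epsilon .
\]
By (\ref{cover}), the rest of $M_t$ lies in $F_t(K)$ for a fixed compact $K\subset X$. Therefore $\limsup\mu_t(M_t)\le\mu(X)+4\epsilon$.
\end{proof}

\section{Gromov-Hausdorff convergence}

We deduce Theorem \ref{A} from a statement in Riemannian geometry.

\begin{theorem}\label{GH}
Let $(X,g)$ be a connected Riemannian $m$-manifold of finite volume, smoothly embedded in closed connected Riemannian $m$-manifolds $(M_k,g_k)$ with $\Ric(g_k)\ge0$. Suppose that
\begin{itemize}
\item[(i)] $\Vol_{g_k}M_k\to\Vol_gX$, and $dv_{g_k}/dv_g\to1$ locally uniformly on $X$;
\item[(ii)] the functions $\Lambda_k$ of (\ref{Lambda}) tend to $1$ in $L^1_{loc}(X)$;
\item[(iii)] for every compact $K\subset X$ there are functions $\eta\in C_c^\infty(X)$, equal to $1$ on $K$, with $\int_X|d\eta|_g\,dv_g$ arbitrarily small.
\end{itemize}
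Then the metric completion $\overline X$ is compact, and $d_{GH}((M_k,g_k),\overline X)\to0$.
\end{theorem}

Write $d$ for the distance of $(X,g)$ and $d_k$ for that of $(M_k,g_k)$. It is enough to find, inside any given subsequence, a further subsequence for which the conclusion holds. We may therefore pass to subsequences freely. The next two lemmas bound $d_k$ from above and from below.

\begin{lm}\label{up}
After passing to a subsequence, there is a set $X'\subset X$ of full measure such that $\limsup d_k(x,y)\le d(x,y)$ for all $x,y\in X'$.
\end{lm}

\begin{proof}
Cover $X$ by countably many open coordinate balls $B$, each relatively compact in its chart. For $x,y\in B$, let $\ell_B(x,y)$ be the $g$-length of the straight segment from $x$ to $y$. Measuring the same segment with $g_k$ gives
\[
d_k(x,y)\le\ell_B(x,y)+C_B\int_0^1(\Lambda_k-1)((1-s)x+sy)\,ds .
\]
Integrate over $B\times B$, taking $(1-s)x+sy\in B$ as a new variable in place of $x$ when $s\le1/2$, and in place of $y$ when $s>1/2$. The Jacobian is at least $2^{-m}$, so
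\[
\int_{B\times B}(d_k-\ell_B)_+\le C_B'\int_B(\Lambda_k-1)\to0 .
\]
Along a diagonal subsequence, there is thus a symmetric null set $Z\subset X\times X$ such that $\limsup d_k\le\ell_B$ on $(B\times B)\setminus Z$ for every $B$. Let $X'$ be the set of $x$ such that $(x,y)\notin Z$ for almost all $y$. It has full measure by Fubini's theorem.

Let $x,y\in X'$ and $\epsilon>0$. Subdividing an almost minimal path finely, we find points $x=x_0,x_1,\dots,x_r=y$, with $r\ge2$, and balls $B_i\ni x_{i-1},x_i$ such that
\[
\sum_i\ell_{B_i}(x_{i-1},x_i)<d(x,y)+\epsilon .
\]
These conditions are open in $(x_1,\dots,x_{r-1})$, and for almost every choice of these points no pair $(x_{i-1},x_i)$ lies in $Z$. The triangle inequality for $d_k$ then gives $\limsup d_k(x,y)\le d(x,y)+\epsilon$.
\end{proof}

Let $B(P,r)$ denote the open $r$-neighborhood of a finite set $P\subset X'$. Lemma \ref{up}, assumption (i) and Fatou's lemma give
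\begin{equation}\label{fatou}
\liminf_{k\to\infty}\Vol_{g_k}B_{g_k}(P,r)\ge\Vol_gB_g(P,r).
\end{equation}
Take $P$ to be one point and $r=1$. Then Lemma \ref{ric}(i) bounds the diameters. Together with the Bishop-Gromov comparison, this yields $D,\kappa>0$, independent of $k$, such that
\begin{equation}\label{noncol}
\diam_{g_k}M_k\le D,\qquad\Vol_{g_k}B_{g_k}(q,r)\ge\kappa r^m\quad(q\in M_k,\ 0<r\le1).
\end{equation}

\begin{lm}\label{low}
Along this subsequence, $(d-d_k)_+\to0$ in measure on $X\times X$.
\end{lm}

\begin{proof}
Fix $\epsilon>0$ and a compact $K\subset X$. Since $X$ has finite volume, it suffices to show that the measure of
\[
E_k=\{(x,y)\in K\times K:\ d(x,y)>d_k(x,y)+\epsilon\}
\]
tends to $0$. Take $\eta$ as in (iii), and define $f_k\ge0$ on $M_k$ by
\[
f_k=|d\eta|_{g_k}+\epsilon^{-1}(\Lambda_k-1)\ \text{ on }\supp\eta,\qquad f_k=0\ \text{ elsewhere}.
\]
Let $\gamma$ be a minimal geodesic of $M_k$ joining $x,y\in K$, and suppose that $\int_\gamma f_k\,ds<1$, where $ds$ is $g_k$-arclength. Along $\gamma$, the function $\eta$ starts at $1$ and varies by less than $1$. So $\gamma$ stays in $\supp\eta\subset X$, and
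\[
d(x,y)\le{\rm length}_g(\gamma)\le\int_\gamma\Lambda_k\,ds\le d_k(x,y)+\epsilon .
\]
Thus $\int_{\gamma_{xy}}f_k\,ds\ge1$ for almost all $(x,y)\in E_k$. Since $|d\eta|_{g_k}\le\Lambda_k|d\eta|_g$, Lemma \ref{ric}(ii) and assumptions (i), (ii) give
\begin{align*}
\limsup_{k\to\infty}\Vol_{g\times g}E_k&\le b_mD^{m+1}\limsup_{k\to\infty}\int_{M_k}f_k\,dv_{g_k}\\
&\le b_mD^{m+1}\int_X|d\eta|_g\,dv_g .
\end{align*}
By (iii), the last integral can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GH}]
By Lemmas \ref{up} and \ref{low}, we may assume that $d_k\to d$ almost everywhere on $X\times X$. So for almost every $x\in X'$, we have $d_k(x,\cdot)\to d(x,\cdot)$ almost everywhere. Choosing such points one at a time, we obtain a dense sequence $x_1,x_2,\ldots\in X'$ with
\begin{equation}\label{pairs}
d_k(x_i,x_j)\to d(x_i,x_j)\quad\text{for all }i,j .
\end{equation}

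Let $0<r\le1$. The balls $B_g(x_i,r)$ cover $X$, so some finite set $P=\{x_1,\dots,x_s\}$ satisfies $\Vol_g(X\setminus B_g(P,r))<\kappa r^m$. By (i) and (\ref{fatou}),
\[
\Vol_{g_k}(M_k\setminus B_{g_k}(P,r))<\kappa r^m
\]
for large $k$. By (\ref{noncol}), every $r$-ball of $M_k$ then meets $B_{g_k}(P,r)$, so $P$ is $2r$-dense in $M_k$. By (\ref{pairs}), $d(x_j,P)=\lim d_k(x_j,P)\le2r$ for every $j$, so $P$ is also $2r$-dense in $\overline X$. As $r$ is arbitrary, $\overline X$ is totally bounded and hence compact. Finally, $d_k\to d$ on the finite set $P\times P$, and therefore
\[
\limsup_{k\to\infty}d_{GH}((M_k,g_k),\overline X)\le4r .
\]
Letting $r\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\theta\in\alpha$ be a smooth K\"ahler form. Embed $X$ in $M_k=M$ by $\pi^{-1}$, and put $\theta_k=\pi^*\theta$. Since $[\omega_k]\to[\pi^*\theta]$ and $M\setminus X$ has measure zero,
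\[
\int_M\theta_k^j\wedge\omega_k^{n-j}\to\int_M\pi^*\theta^n=V\qquad(0\le j\le n).
\]
The form $\pi^*\Omega$ has no zeros and $\omega_k$ is Ricci-flat. So $\log(\omega_k^n/\pi^*\mu)$ is pluriharmonic on $M$, and hence constant. Thus $\omega_k^n=c_k\omega^n$ on $X$ for constants $c_k$, and integration shows that $c_k\to1$.

This verifies the hypotheses of Proposition \ref{L1}, as well as assumption (i) of Theorem \ref{GH}. Assumption (ii) is the conclusion of Proposition \ref{L1}. Assumption (iii) follows from Lemma \ref{cut}(ii) and the Cauchy-Schwarz inequality. Hence $\overline X$ is compact and $(M,g_k)$ converges to it. If $d_N$ extends $d_g$, then $X$ is dense in both $(N,d_N)$ and $\overline X$, so these two spaces are at Gromov-Hausdorff distance zero.
\end{proof}

\section{Convergence under smoothing}

In the setting of Theorem \ref{B}, fix any sequence $t_k\to0$ in $\Delta\setminus\{0\}$. Write $M_k$, $g_k$, $\omega_k$ for $M_{t_k}$, $g_{t_k}$, $\omega_{t_k}$. Put $\theta_k=\theta|_{M_k}$, and embed $X$ in $M_k$ by $F_{t_k}$. (A map $F$ as in the theorem is obtained by lifting radial vector fields of $\Delta$; see \cite[\S1]{RZ}.)

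\begin{proof}[Proof of Theorem \ref{B}(i)]
Since $[\omega_k]=[\theta_k]$, all the integrals $\int_{M_k}\theta_k^j\wedge\omega_k^{n-j}$ equal $V$. Ricci-flatness and Proposition \ref{vol} give
\begin{equation}\label{MA}
\omega_k^n=\frac{V\mu_{t_k}}{\mu_{t_k}(M_k)}\longrightarrow\frac{V\mu}{\mu(X)}=\omega^n\quad\text{in }C^\infty_{loc}(X).
\end{equation}
By Proposition \ref{L1}, $\Lambda_k\to1$ in $L^1_{loc}(X)$. Together with Lemma \ref{cut}(ii), this verifies all the assumptions of Theorem \ref{GH}.
\end{proof}

The limit of $g_k$ is now known, so part (ii) needs only local bounds. As in \cite{To,RoZ1}, we estimate the potential using the Ricci-flat metric instead of the background metric, and as in \cite[\S5]{RZ} we then apply the Chern-Lu inequality. If the potential is normalized by its minimum, an $L^1$-bound is enough.

\begin{lm}\label{C2}
Each point of $X$ has a neighborhood $U$ in $\cM$ such that $C^{-1}\theta_k\le\omega_k\le C\theta_k$ on $U\cap M_k$ for all large $k$, with $C$ independent of $k$.
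\end{lm}

\begin{proof}
Write $\omega_k=\theta_k+\ddbk\varphi_k$ with $\min\varphi_k=\varphi_k(p_k)=0$, and put $T_k=\tr_{\omega_k}\theta_k$. The Riemannian Laplacian of $\varphi_k$ is $2(n-T_k)\le2n$. So the solution of the heat equation with initial value $\varphi_k$ is at most $2n$ at the point $p_k$ and time $1$. By \S\ref{smo}(b) and the diameter bound $D$ from part (i),
\[
(4\pi)^{-n}e^{-D^2/4}\int_{M_k}\varphi_k\,dv_{g_k}\le2n .
\]
Take a small product chart about the given point, on which $\theta=\ddb v$ with $v$ smooth and bounded. On the slice $t=t_k$, the function $v+\varphi_k$ is plurisubharmonic, and $dv_{g_k}$ is uniformly comparable to Lebesgue measure by (\ref{MA}). Since $\varphi_k\ge0$, the sub-mean value inequality gives $\varphi_k\le C$ on $U\cap M_k$ for a smaller chart $U$.

Near the compact set $M_0$, the form $\theta$ is induced by finitely many local embeddings into K\"ahler manifolds. Bisectional curvature does not increase on passing to a complex submanifold, so that of $\theta_k$ is bounded above uniformly in $k$. By \S\ref{smo}(c), there is a constant $B$, independent of $k$, such that
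\[
\tr_{\omega_k}\ddbk\big(\log T_k-(B+1)\varphi_k\big)\ge T_k-(B+1)n\quad\text{on }M_k .
\]
Thus $T_k\le(B+1)n$ at a maximum point of $\log T_k-(B+1)\varphi_k$. Since $\varphi_k\ge0$, it follows that
\[
T_k\le(B+1)n\,e^{(B+1)\varphi_k}\quad\text{on }M_k .
\]
Hence $\theta_k\le C\omega_k$ on $U\cap M_k$. There we also have $\omega_k^n\le C\theta_k^n$ by (\ref{MA}), which gives the upper bound for $\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Apply Lemma \ref{C2} and \S\ref{smo}(d) on the slices of product charts. This shows that the metrics $F_{t_k}^*g_k$ are bounded in every $C^r$-norm on compact subsets of $X$. Since $\Lambda_k\to1$ in $L^1_{loc}(X)$, their only possible limit is $g$. By the Arzel\`a-Ascoli theorem, $F_{t_k}^*g_k\to g$ in $C^\infty_{loc}(X)$. The complex structures converge in the same sense, so $F_{t_k}^*\omega_k\to\omega$ as well. The sequence $t_k\to0$ was arbitrary, and the theorem follows.
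\end{proof}

\end{document}
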